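# Critical length of counterpropagating solitons in a saturable photorefractive medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the temporal stability threshold of fundamental counterpropagating screening solitons from the full time-dependent paraxial model. For beams of equal power and any mutual coherence, in one or two transverse dimensions, we prove that there is exactly one critical crystal length and that all growth rates are real. For incoherent beams in one transverse dimension we prove that an arbitrarily weak backward beam destabilizes the soliton. The required length grows only as the logarithm of the power ratio, and in long crystals the instability of unequal beams is oscillatory.

---

Two beams entering a self-focusing medium from opposite faces can trap each other and form a joint soliton [1,2]. Belić et al. [3] introduced a time-dependent model of this process in photorefractive (PR) crystals. Their simulations showed that even an exact soliton breaks up if the crystal is too long, an effect they left open. The instability has since been mapped numerically [4,5] and observed [6]. One analytical description treats the beam centers as particles in a harmonic well and estimates the threshold length [4,5]. Another replaces the soliton by plane waves [7], as in the theory of transverse patterns [8], and agrees with simulations only qualitatively (see the review [9]). Neither controls its error. To our knowledge, the existence of a threshold has not been established for the model itself.

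Here we treat the soliton exactly, retaining all guided modes, the radiation continuum and the reflection grating. For equal powers we reduce the problem to one self-adjoint operator, prove that the threshold exists and is unique, and bound it on both sides. We then turn to incoherent beams of unequal power, and find the order of the instability length and the asymptotic complex growth rates.

We use the equations of Ref. [3], written for $V=-\Gamma E_0$ and $W=-\Gamma E_1/2$, where $E_0$ and $E_1$ are the mean and grating parts of the space-charge field:

$$
iF_z+\Delta F+VF+WB=0,\qquad -iB_z+\Delta B+VB+W^*F=0, \tag{1}
$$

$$
\tau V_t+V=\frac{\Gamma I}{1+I},\qquad \tau W_t+W=\frac{\varepsilon\Gamma FB^*}{(1+I)^2}. \tag{2}
$$

Here $I=|F|^2+|B|^2$ is the fringe-averaged intensity, $\tau=\tau_0/(1+I)$, $\Gamma>0$ is the coupling, and $0\le\varepsilon\le1$ is the mutual coherence. For $\varepsilon=0$ we set $W=0$. The Laplacian acts in $d=1$ or $2$ transverse dimensions. The inputs, $F$ at $z=0$ and $B$ at $z=L$, are held fixed.

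The fundamental soliton is

$$
F=\sqrt a\,u\,e^{i\mu z},\qquad B=\sqrt b\,u\,e^{-i\mu z},\qquad a+b=1,\quad a,b>0,
$$

with $a=b$ if $\varepsilon>0$. Its profile $u$ is any positive, radially symmetric, exponentially decaying solution of

$$
Hu=0,\qquad H=-\Delta+\mu-\frac{\Gamma I}{1+I}-\frac{\varepsilon\Gamma I}{2(1+I)^2},\qquad \mu>0. \tag{3}
$$

In this and all later coefficients, $I=u^2$. Since $u$ is the ground state of $H$, the spectrum of $H$ on functions odd in $x$ begins at some $\omega_1>0$. If an odd guided mode exists, $2\pi/\omega_1$ is its beat length with the soliton. We put

$$
\rho_1=\frac{\Gamma I}{(1+I)^2}\Big(2+\varepsilon\frac{1-I}{1+I}\Big),\qquad
\rho_2=\frac{\varepsilon\Gamma I}{(1+I)^2}\le\rho_1,\qquad \rho=\rho_1+\rho_2,
$$

and $A=H+\rho_2$. Let $\Psi(z)$ be the $2\times2$ propagator of the system $\partial_zr_1=Hr_2$, $\partial_zr_2=-Ar_1$. On square-integrable functions in the crystal define

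$$
(K_L\phi)(z)=\frac12\int_0^L\sqrt\rho\;\Psi_{12}(|z-z'|)\sqrt\rho\;\phi(z')\,dz'. \tag{4}
$$

For incoherent beams $\Psi_{12}(z)=\sin Hz$.

We measure perturbations of $(V,W)$ in the space $\mathcal X$ of continuous functions of $z$ with values in the transverse Sobolev space $\mathsf H^2$. *Stable* means that all small perturbations decay exponentially under the nonlinear Eqs. (1) and (2). *Unstable* means that a growing mode exists and Lyapunov stability fails.

The first three results hold for $a=b$, every $\varepsilon\in[0,1]$, and $d=1,2$.

**(i)** *The temporal spectrum is real. The number $N(L)$ of growing modes equals the number of eigenvalues greater than 1 of the compact self-adjoint operator $K_L$.*

**(ii)** *There is exactly one length $L_c$ at which the largest eigenvalue of $K_L$ equals 1. The soliton is stable for all $L<L_c$ and unstable for all $L>L_c$.*

**(iii)** *The threshold and the number of growing modes satisfy*

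$$
\frac{2\pi}{\Gamma(1+\varepsilon/4)^2}\le L_c\le\frac{1+\sqrt{1+\pi^2}}{\omega_1},\qquad
N(L)\ge\frac{\omega_1L}{\pi}\tanh\pi-2. \tag{5}
$$

The other two hold for $\varepsilon=0$ and every power ratio. Let $\ell=\ln(a/b)$ and $M=\sqrt{\pi^2+\ell^2}$.

**(iv)** *For $d=1,2$, the soliton is stable if $L<L_c$, and also if $\Gamma L<2M$.*

**(v)** *For $d=1$, there is a constant $C_*$, independent of $a/b$, such that the soliton is unstable whenever $L>C_*M$. The operator $H$ has at least one excited guided mode. For each such normalized mode $\psi_j$ and each odd integer $n$ there are temporal eigenvalues*

$$
\lambda=\frac{\gamma_jL}{2(n\pi\pm i\ell)}+O(\sqrt L),\qquad \gamma_j=\int\frac{\rho\,\psi_j^2}{\tau}\,dx, \tag{6}
$$

*as $L\to\infty$ at fixed $a/b$.*

We begin with equal powers. Write

$$
F=(u+p+r)e^{i\mu z}/\sqrt2,\qquad B^*=(u+p-r)e^{i\mu z}/\sqrt2,
$$

and let $v$ and $we^{2i\mu z}$ be the perturbations of $V$ and $W$. We regard complex functions as real two-component vectors, so that $i$ becomes the matrix $J$ of rotation by $\pi/2$. With $s=u(v+w)$, $Y=\mathrm{diag}(A,H)$ and $Q_0=\mathrm{diag}(\rho_2,-\rho_2)$, Eqs. (1) linearize to

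$$
Jp_z=(Y-Q_0)p-s,\qquad Jr_z=Yr,\qquad p(0)=-r(0),\quad p(L)=r(L). \tag{7}
$$

The variations of $I$ and $FB^*$ are $2up_1$ and $upe^{2i\mu z}$. Adding the linearized equations for $v$ and $w$ therefore gives

$$
\tau s_t+s=Rp,\qquad R=\mathrm{diag}(\rho_1,\rho_2). \tag{8}
$$

For $\varepsilon>0$ the remaining variable $v$ is driven by $p_1$, relaxes at the rate $1/\tau$, and does not act back on $s$.

Eliminating $r$ leaves the condition $p(L)=-\Psi(L)p(0)$. Equation (7) is then equivalent to

$$
p=\mathcal G(Q_0p+s),\qquad \mathcal G(z,z')=\tfrac12\,\mathrm{sgn}(z-z')\,\Psi(z-z')J. \tag{9}
$$

The operator $\mathcal G$ is self-adjoint, because $\Psi J\Psi^T=J$.

Moreover, $\chi\mathcal G\chi'$ is compact, both on $L^2$ and on $\mathcal X$, for any Schwartz functions $\chi,\chi'$ of the transverse coordinates. Indeed, for the retarded or advanced propagator of free diffraction, the strip $|z-z'|<\delta$ contributes $O(\delta)$ to the norm. Outside this strip the weighted kernel is smooth and rapidly decreasing. Duhamel's formula adds to the free operator only terms containing a compact factor of the same form.

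Next we introduce, for $0\le m\le1$,

$$
\Sigma=\mathrm{diag}(1,-1),\qquad C_m=\mathrm{diag}\big(\sqrt{\rho_2+m\rho_1},\sqrt{(1-m)\rho_2}\big),\qquad T_m=\Sigma-C_m\mathcal GC_m .
$$

Since $C_m\Sigma C_m=Q_0+mR$, the relations $p=\mathcal GC_m\varphi$ and $\varphi=\Sigma C_mp$ identify the kernel of $T_m$ with the solutions of Eq. (7) for $s=mRp$.

For $s=0$, Eq. (7) conserves the transverse scalar product $\langle p,r\rangle$. This product equals $-\|p(0)\|^2$ at one face and $\|p(L)\|^2$ at the other, so $p=0$. By the Fredholm alternative $T_0$ is invertible. Hence $p=Gs$, with the self-adjoint operator $G=\mathcal G+\mathcal GC_0T_0^{-1}C_0\mathcal G$.

The substitution $s=R^{1/2}\phi$ amounts to a bounded invertible rescaling of $v+w$; for $\varepsilon=0$ only the first component is present. It turns Eq. (8) into

$$
\tau\phi_t=(S-1)\phi,\qquad S=R^{1/2}GR^{1/2}. \tag{10}
$$

Here $S$ is compact and self-adjoint. The generator is self-adjoint with the weight $\tau$, so its spectrum is real. By the minimax principle, $N(L)$ is the number of eigenvalues of $S$ above 1. The kernel of $T_m$ corresponds to the eigenspace of $S$ with eigenvalue $1/m$, and thus

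$$
N(L)=\sum_{0<m<1}\dim\ker T_m,\qquad T_1=\mathrm{diag}(1-K_L,\,-1). \tag{11}
$$

In particular, 1 is an eigenvalue of $S$ exactly when it is an eigenvalue of $K_L$.

Multiple Bragg reflection makes the dependence of $S$ on $L$ complicated. To pass to $K_L$ we use the spectral flow, the net number of eigenvalues that cross zero upward along a norm-continuous path of self-adjoint Fredholm operators with invertible ends. It is unchanged by deformations with fixed ends. A crossing at which the derivative is negative definite on the kernel contributes minus the dimension of that kernel [10].

Suppose first that $T_1$ is invertible. For a nonzero $\varphi\in\ker T_m$,

$$
\langle\varphi,(\partial_mT_m)\varphi\rangle=-2\langle(\partial_mC_m)\Sigma C_mp,p\rangle=-\langle p,Rp\rangle<0 .
$$

The flow from $T_0$ to $T_1$ is therefore $-N(L)$. Now join $\Sigma$ to $T_0$ by replacing $\rho_2$ with $\theta\rho_2$, $0\le\theta\le1$, in both $Y$ and $C_0$, keeping $H$ fixed. The conservation of $\langle p,r\rangle$ holds for every $\theta$, so this path has no crossings.

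The self-adjoint compact perturbations of $\Sigma$ form a convex set. The combined path can thus be deformed into $\mathrm{diag}(1-\theta K_L,-1)$, whose flow is minus the number of eigenvalues of $K_L$ above 1.

If $T_1$ is not invertible, multiply $\rho_1$ by a constant slightly below 1. By minimax this strictly lowers the positive eigenvalues of $K_L$ and does not raise those of $S$. Neither count changes, and $T_1$ becomes invertible. This proves (i).

The advantage of $K_L$ is that its kernel depends only on $z-z'$, and not on $L$. Its largest eigenvalue $\kappa(L)$ is consequently nondecreasing. It is continuous by compactness, and it tends to zero with $L$.

It is also strictly increasing wherever it is positive. Suppose that $\kappa(L)=\kappa(L')>0$ with $L<L'$. The leading eigenfunction of $K_L$, extended by zero and shifted by any distance up to $L'-L$, would maximize the quadratic form of $K_{L'}$. This would give infinitely many independent eigenfunctions for one nonzero eigenvalue, contradicting compactness.

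To show that $\kappa$ does exceed 1, we bend the waveguide. Differentiating Eq. (3) gives $Hu_x=\rho_1u_x$, that is, $Au_x=\rho u_x$. On odd functions $A\ge H\ge\omega_1$, and hence

$$
\Omega=(A^{1/2}HA^{1/2})^{1/2}\ge\omega_1 .
$$

The variables $\tilde r_1=A^{1/2}r_1$ and $\tilde r_2=A^{-1/2}r_2$ obey $\partial_z\tilde r_1=\Omega^2\tilde r_2$ and $\partial_z\tilde r_2=-\tilde r_1$. Let $\sigma$ be the spectral measure of $\Omega$ for the vector $A^{1/2}u_x$. Then

$$
\langle\rho u_x,\Psi_{12}(z)\rho u_x\rangle=\int\omega\sin\omega z\,d\sigma(\omega).
$$

For the trial function $\phi=\sqrt\rho\,u_xh(z)$ this gives $\langle\phi,(K_L-1)\phi\rangle=\int q_\omega\,d\sigma(\omega)$, where

$$
q_\omega=\frac\omega2\iint\sin(\omega|z-z'|)\,h(z)h(z')\,dz\,dz'-\|h\|^2 .
$$

Take $h=\sum_{j=1}^nh_j\sin k_jz$ with $k_j=j\pi/L<\omega_1$, and set $g=\sum h_j\sin(k_jz)/(\omega^2-k_j^2)$. Extending both by zero outside the crystal, we have

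$$
g''+\omega^2g=h+g'(0)\delta(z)-g'(L)\delta(z-L).
$$

Since $\sin(\omega|z|)/2\omega$ is a fundamental solution of $\partial_z^2+\omega^2$, and $g$ vanishes at both faces,

$$
q_\omega=\frac L2\sum_{j=1}^n\frac{h_j^2k_j^2}{\omega^2-k_j^2}-\omega\sin(\omega L)\,g'(0)g'(L). \tag{12}
$$

The product $g'(0)g'(L)$ equals $g_e^2-g_o^2$, where $g_e$ and $g_o$ are the sums of $h_jk_j/(\omega^2-k_j^2)$ over even and odd $j$. Apply the Cauchy–Schwarz inequality to each sum. It shows that $q_\omega>0$ for all $h\ne0$ and all $\omega\ge\omega_1$, provided that for each parity of $j$

$$
\sum_j\Big(\frac1{y-j}+\frac1{y+j}\Big)<\pi,\qquad y=\frac{\omega_1L}{\pi}. \tag{13}
$$

Under this condition $N(L)\ge n$. For $n=1$ it reads $\omega_1L>1+\sqrt{1+\pi^2}$, so $L_c$ exists and obeys the upper bound in Eq. (5). For general $n<y-1$, convexity bounds the sum by

$$
\frac12\int_{-n-1}^{n+1}\frac{d\xi}{y+\xi}=\operatorname{artanh}\frac{n+1}{y}.
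$$

Thus $n+1<y\tanh\pi$ suffices, which gives the bound on $N(L)$.

For the lower bound, note that at $L=L_c$ Eq. (7) has a nonzero solution with $s=Rp$:

$$
Jp_z=[H-\mathrm{diag}(\rho_1,0)]p,\qquad Jr_z=[H+\mathrm{diag}(\rho_2,0)]r .
$$

Remove the common unitary evolution generated by $H$. The unit vectors $p/\|p\|$ and $r/\|r\|$ then turn at rates not exceeding $\max\rho_1$ and $\max\rho_2$. They are opposite at $z=0$ and equal at $z=L_c$. Therefore

$$
L_c\,(\max\rho_1+\max\rho_2)\ge\pi .
$$

With $\xi=(1-I)/(1+I)$ we have $4\rho_1/\Gamma=(1-\xi^2)(2+\varepsilon\xi)\le2+\varepsilon^2/8$ and $4\rho_2/\Gamma\le\varepsilon$. This completes the proof of (iii).

For incoherent beams the bound is $\Gamma L_c\ge2\pi$ at every intensity. For comparison, the two-dimensional simulation described in Ref. [9] loses stability at $\Gamma L$ between about 9.1 and 9.5.

It remains to pass from the spectrum to the nonlinear dynamics. The space $\mathcal X$ is a Banach algebra, and $T_0$ is invertible on it by the Fredholm alternative. Equations (7), with arbitrary sources in $\mathcal X$ added to either equation, are thus uniquely solvable. A Neumann series then expresses the optical fields as smooth functions of small $(v,w)\in\mathcal X$, and Eqs. (2) become a smooth ordinary differential equation in $\mathcal X$.

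Its linearization is $-1/\tau$ plus a compact operator. For $\operatorname{Re}\lambda>-1/\tau_0$, the eigenvalue problem is Fredholm of index zero both in $L^2$ and in its dense subspace $\mathcal X$, so the two spectra agree there. An equilibrium of such an equation is exponentially stable if its spectrum lies in $\operatorname{Re}\lambda<0$, and unstable if the spectrum meets $\operatorname{Re}\lambda>0$ [11]. This proves (ii). The same argument applies to incoherent beams of unequal power, for which Eqs. (1) are two separate initial-value problems.

We now take $\varepsilon=0$ and arbitrary $a/b$. Integrating each perturbed beam from its own input face, and writing $uv=\sqrt\rho\,\phi$, we obtain

$$
\tau\phi_t+\phi=\Big(a\int_0^z-\,b\int_z^L\Big)\sqrt\rho\,\sin[H(z-z')]\sqrt\rho\;\phi(z')\,dz' . \tag{14}
$$

The symmetric part of the operator on the right is $K_L$. Hence $\langle\phi,\tau\phi\rangle$ decays exponentially for $L<L_c$, whatever the power ratio.

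The scalar operator $\mathcal V=a\int_0^z-b\int_z^L$ is the inverse of $\partial_z$ with the boundary condition $h(L)=-e^\ell h(0)$. Its eigenfunctions $e^{(\ell+in\pi)z/L}$, with $n$ odd, form an orthogonal basis for the weight $e^{-2\ell z/L}$. We use this weight from now on. Then $\mathcal V$ is normal, with eigenvalues $L/(\ell+in\pi)$ and norm

$$
\Lambda=L/M .
$$

The operator in Eq. (14) equals

$$
\frac1{2i}\sqrt\rho\,\big(e^{iHz}\mathcal Ve^{-iHz}-e^{-iHz}\mathcal Ve^{iHz}\big)\sqrt\rho . \tag{15}
$$

Its norm is at most $\Lambda\max\rho\le\Gamma L/2M$, which proves (iv).

The instability of unequal beams is driven by scattering into an excited guided mode. Such modes are familiar from the study of multihump solitons [12]. We check that for $d=1$ one exists at every amplitude.

Let $V(I)=\Gamma I/(1+I)$ and $U(I)=\int_0^IV$. The odd bounded function $\beta=-u_x/u$ satisfies $\beta^2=\mu-U/I$, by the first integral of Eq. (3). Hence $\beta_x=V-U/I$, and

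$$
(H-\mu)\beta=\frac{f(I)}{I}\,\beta,\qquad f=2I^2V'-3IV+2U .
$$

Now $f(0)=0$, and $f'=2I^2V''+IV'-V<0$ by concavity. Cutting $\beta$ off smoothly at a large distance therefore gives an odd trial function with $\langle H-\mu\rangle<0$. So $H$ has excited eigenvalues $\omega_j\in(0,\mu)$. They are simple and finite in number, since the potential decays exponentially.

In the variable $\sqrt\tau\,\phi$, write the generator of Eq. (14) as $\Lambda(\mathcal N+\mathcal E)$. The guided modes contribute $\mathcal N=\sum_\alpha\mathcal N_\alpha$, where $\alpha=(j,\pm)$ and

$$
\mathcal N_{j\pm}=\pm\frac{|e_j\rangle\langle e_j|}{2i\Lambda}\,e^{\pm i\omega_jz}\,\mathcal V\,e^{\mp i\omega_jz},\qquad e_j=\sqrt{\rho/\tau}\,\psi_j .
$$

Each $\mathcal N_\alpha$ is normal, with nonzero eigenvalues

$$
\nu=\frac{\gamma_jM}{2(n\pi\pm i\ell)},\qquad n\ \text{odd}. \tag{16}
$$

The remainder $\mathcal E$ contains the relaxation term and the radiation continuum. For $\Lambda\ge1$ we claim, uniformly in $\ell$,

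$$
\|\mathcal N_\alpha\|_{\rm HS}^2=O(M),\qquad \|\mathcal E\|=O(\Lambda^{-1/2}),\qquad \|\mathcal N_\alpha\mathcal N_{\alpha'}\|=O(\Lambda^{-1})\quad(\alpha\ne\alpha'), \tag{17}
$$

where HS denotes the Hilbert–Schmidt norm. The first estimate follows by summing $|\nu|^2$.

For the second we use a theorem of Goldberg and Schlag [13]. If a real one-dimensional potential is integrable with the weight $1+x^2$, the continuum part of $e^{iH\xi}$ maps $L^1$ to $L^\infty$ with norm $O(|\xi|^{-1/2})$. After the weight in $z$ is scaled out, $\mathcal V$ has a convolution kernel $k(\xi)$ with

$$
|k|\le1,\qquad \int_{-L}^L|k|\,d\xi=\frac{2L}{\ell}\tanh\frac\ell2\le4\Lambda .
$$

Splitting the integral at $|\xi|=\Lambda$ gives $\int|k||\xi|^{-1/2}d\xi\le8\sqrt\Lambda$, and Young's inequality gives the bound on $\mathcal E$.

For the third, in the same scaled variables let $g=\mathcal Vh$ or $g=\mathcal V^*h$, with $\|h\|=1$. The Fourier expansion gives $\|g\|\le\Lambda$ and $\|g'\|\le1$, so that

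$$
\max|g|^2\le\|g\|^2/L+2\|g\|\|g'\|\le3\Lambda .
$$

One integration by parts now yields $\|\mathcal Ve^{i\delta z}\mathcal V\|\le8\Lambda/|\delta|$. The frequencies $\pm\omega_j$ are distinct, so Eq. (17) follows.

Let $\zeta$ stay away from zero and lie at distance $\delta\le1$ or more from all the numbers (16). Normality and Eq. (17) give

$$
(\zeta-\mathcal N-\mathcal E)\,\frac1\zeta\Big[1+\sum_\alpha\mathcal N_\alpha(\zeta-\mathcal N_\alpha)^{-1}\Big]=1+O\big(\Lambda^{-1/2}/\delta\big). \tag{18}
$$

For large $\Lambda$ the first factor is Fredholm of index zero. The resolvent is therefore uniformly bounded at fixed $\delta$. Moreover, away from the origin the spectrum lies within $O(\Lambda^{-1/2})$ of the numbers (16).

We must also show that eigenvalues are really present. Put $Z=(\zeta-\mathcal E)^{-1}\mathcal N$, and let $D(\zeta)=\det_4(1-Z)$ be the regularized determinant [14]. It is analytic for $|\zeta|>\|\mathcal E\|$ and vanishes exactly at the eigenvalues of $\mathcal N+\mathcal E$ there. It satisfies $\ln|D|\le c\|Z\|^2\|Z\|_{\rm HS}^2$ with an absolute constant $c$, and $\ln D=-\sum_{k\ge4}\operatorname{tr}Z^k/k$ when $\|Z\|<1$. At a fixed distance from the numbers (16),

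$$
\begin{aligned}
\frac{D'}{D}&=\operatorname{tr}\big[(1-Z)^{-1}Z^3(\zeta-\mathcal E)^{-1}Z\big]\\
&=\zeta^{-4}\operatorname{tr}\big[(\zeta-\mathcal N)^{-1}\mathcal N^4\big]+O(M\Lambda^{-1/2})\\
&=\sum_\nu\frac{\nu^4}{\zeta^4(\zeta-\nu)}+O(M\Lambda^{-1/2}).
\end{aligned}\tag{19}
$$

In the last step we dropped the mixed products in $\mathcal N^4$ and used

$$
(\zeta-\mathcal N)^{-1}\mathcal N_\alpha=(\zeta-\mathcal N_\alpha)^{-1}\mathcal N_\alpha+O(\Lambda^{-1}).
$$

Every discarded term contains a small factor from Eq. (17) and two further Hilbert–Schmidt factors, which gives the stated error.

For fixed $\ell$, integrate Eq. (19) over a small circle around any $\nu$. For large $\Lambda$ the circle contains a zero of $D$, and Eq. (18) places that zero within $O(\Lambda^{-1/2})$ of $\nu$. With $\lambda=\Lambda\zeta$ this proves Eq. (6).

Uniformity in the power ratio needs a further argument, because the numbers (16) become dense on circles as $|\ell|\to\infty$. Suppose that no constant $C_*$ exists. Then there is a sequence of pairs $(L,\ell)$ with $\Lambda\to\infty$ and no eigenvalue in $\operatorname{Re}\zeta>0$. If $\ell$ has a convergent subsequence, the contour argument just given, with $n=1$, is a contradiction. So we may assume $|\ell|\to\infty$.

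On each compact subset of the right half-plane, the functions $M^{-1}\ln|D|$ are eventually harmonic and uniformly bounded above. At a large fixed $\zeta$ they are also bounded below, by the series for $\ln D$. By Harnack's theorem a subsequence converges locally uniformly. Hence $D'/(MD)$ tends to a function analytic in the whole half-plane.

On the other hand, Eq. (19) divided by $M$ is a Riemann sum in $q=n\pi/M$. Put $\eta=\gamma_j/2\zeta$. Off the limiting circles, the $j$th family of numbers $\nu$ in the lower half-plane contributes

$$
\frac{\eta^4}{2\pi\zeta}\int_{-\infty}^{\infty}\frac{dq}{(q+i)^3(q+i-\eta)}=
\begin{cases}
i\gamma_j/(2\zeta^2), & |\zeta+i\gamma_j/4|<\gamma_j/4,\\[2pt]
0, & |\zeta+i\gamma_j/4|>\gamma_j/4 .
\end{cases}\tag{20}
$$

The conjugate families contribute only in the upper half-plane. The limit thus vanishes for large $\zeta$. It does not vanish inside the lower discs, where all terms have the same phase, and these discs extend into $\operatorname{Re}\zeta>0$. This contradicts analyticity and completes the proof of (v).

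The combination $n\pi\pm i\ln(a/b)$ in Eq. (6) is the one known from mirrorless oscillation in plane-wave PR four-wave mixing [15]. In the present problem the two soliton components act as the pumps, and an excited mode of their own waveguide carries the signal and conjugate waves. The ratio of frequency to growth rate tends to $|\ell|/n\pi$ for $n>0$. By Eq. (18), the fastest-growing modes of a long crystal are among those in Eq. (6), so they oscillate whenever the powers differ.

In conclusion, every power-matched fundamental soliton of the model of Ref. [3] has a single critical length, fixed by Eq. (4) for any coherence, and loses stability there without oscillation. For incoherent beams of given total profile, equal powers are the least stable choice. In one transverse dimension, unbalancing the beams postpones the instability only to a length of order $\sqrt{\pi^2+\ln^2(a/b)}$. We have not shown that the threshold is unique for unequal powers. The instability of unequal beams that are coherent or two-dimensional, and the nonlinear state reached above threshold, are also not determined here.

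---

[1] M. Haelterman, A. P. Sheppard, and A. W. Snyder, Opt. Commun. **103**, 145 (1993).

[2] O. Cohen et al., Phys. Rev. Lett. **89**, 133901 (2002); Opt. Lett. **27**, 2013 (2002).

[3] M. Belić, Ph. Jander, A. Strinić, A. Desyatnikov, and C. Denz, Phys. Rev. E **68**, 025601(R) (2003); arXiv:nlin/0303015.

[4] K. Motzek, Ph. Jander, A. Desyatnikov, M. Belić, C. Denz, and F. Kaiser, Phys. Rev. E **68**, 066611 (2003).

[5] M. Belić et al., Opt. Express **12**, 708 (2004); J. Opt. B **6**, S190 (2004).

[6] Ph. Jander et al., Opt. Lett. **30**, 750 (2005).

[7] D. Jović, M. Petrović, M. Belić, J. Schröder, Ph. Jander, and C. Denz, Opt. Express **13**, 10717 (2005).

[8] W. J. Firth and C. Paré, Opt. Lett. **13**, 1096 (1988).

[9] M. S. Petrović, M. R. Belić, C. Denz, and Yu. S. Kivshar, Laser Photonics Rev. **5**, 214 (2011); arXiv:0910.4700.

[10] J. Phillips, Canad. Math. Bull. **39**, 460 (1996); P. M. Fitzpatrick, J. Pejsachowicz, and L. Recht, J. Funct. Anal. **162**, 52 (1999).

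[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Theorems 5.1.1 and 5.1.3.

[12] E. A. Ostrovskaya, Yu. S. Kivshar, D. V. Skryabin, and W. J. Firth, Phys. Rev. Lett. **83**, 296 (1999).

[13] M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004), Theorem 1.

[14] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 9.

[15] B. Fischer, M. Cronin-Golomb, J. O. White, and A. Yariv, Opt. Lett. **6**, 519 (1981).
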